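\documentclass[final,5p,times,twocolumn]{elsarticle}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newcommand{\eps}{\varepsilon}
\newcommand{\dfc}{\mathrm{def}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\ed}{\mathrm{ed}}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{frontmatter}
\title{Deciding Opacity and Weak Detectability for Labeled Petri Nets\\ up to Any Linear Tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Opacity and weak detectability describe what an observer can learn about the state of a discrete event system. Both are undecidable for labeled Petri nets (LPNs), and so is language inclusion. We show that this undecidability disappears under any tolerance proportional to the length of the observation. Given an LPN, a semilinear secret, and $\delta>0$, our algorithm either returns an observation that reveals the secret, or certifies that every secret observation of length $n$ has a non-secret explanation up to an error of $\delta n$ tokens in the unbounded places. Weak detectability of the bounded places is decidable in a similar sense, and the normalized edit distance from the language of one LPN to that of another is computable to any precision. We make no assumption on the structure of the nets or on their unobservable transitions. All three results follow from one theorem, which computes a finite set of test observations for any Petri net language. The results are sharp: the problems remain undecidable under every sublinear tolerance.
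\end{abstract}
\end{frontmatter}

\section{Introduction}
The observer of a discrete event system (DES) usually sees only a part of its events, and has to infer the state from them. Two basic properties describe the outcome. \emph{Weak detectability}~\cite{Shu} holds if, along some trajectory, the observer knows the state from some moment on. \emph{Current-state opacity}~\cite{Bryans} holds if the observer can never be sure that the state is secret. We study the verification of these properties for DESs modeled by labeled Petri nets (LPNs).

For finite automata, and hence for bounded nets, both properties can be read off the finite observer. For unbounded nets, neither is decidable. Tong et al.~\cite{Tong} proved this for opacity. Masopust and Yin~\cite{MY} proved it for weak detectability and for opacity with one secret marking, while showing that strong detectability is decidable. Further negative results appear in~\cite{Berard,ZG}. The common obstacle is the language inclusion problem for LPNs, which Hack~\cite{Hack} showed to be undecidable. Methods for opacity have therefore concentrated on bounded nets; see the survey~\cite{YinSurvey}. Inclusion is known to be decidable when one of the nets is restricted, for instance to be finite-state~\cite{JEM} or, on the right-hand side, of bounded ambiguity~\cite{CH}.

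In this paper, we do not restrict the nets. We ask instead how precise an answer an algorithm can give. The bounded places are treated exactly. In the other places, an explanation of an observation of length $n$ may be wrong by $\delta n$ tokens, where $\delta>0$ is as small as we wish. The system that generates the observations is not perturbed, and so every counterexample we report is real.

First, we show that every Petri net language has a computable finite \emph{test set}. Each word of the language is represented in this set by a word that is at least as hard to explain, up to $\delta$ tokens per event. This is our main result, Theorem~\ref{thm:test}.

Then, we apply test sets to the three undecidable problems. We compute, to any precision, how far a net is from being opaque, and how far the language of one net is from being included in that of another. We also separate the nets whose bounded places are weakly detectable under a linear tolerance from those whose bounded places are not weakly detectable. A reduction shows that $\delta n$ cannot be replaced by any function in $o(n)$.

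The closest earlier work is that of Colcombet and Daviaud~\cite{CD}. For functions $f$ and $g$ computed by distance automata, they separate the case $f\le(1-\delta)g$ from the case $f\not\le g$. We borrow their idea of approximating normalized weights by induction on Simon's factorization forests~\cite{Simon}. Petri nets add three difficulties. The weights are vectors, and so the runs on a word cannot be summarized by a minimum. The counters must stay nonnegative, even along unobservable sequences of unbounded length. Most importantly, the words range over an exact Petri net language, which is not preserved by approximate manipulations of words. We overcome the last difficulty by describing classes of similar observations with automata with nested zero tests, whose reachability problem is decidable by a theorem of Reinhardt~\cite{Reinhardt}.

Our work is also related to that of Benedikt et al.~\cite{BPR}, who computed the asymptotic number of edits per letter needed to repair one regular language into another. The form of our guarantees resembles $\delta$-decidability over the reals~\cite{GAC}. The approximate opacity of Yin et al.~\cite{YZL} is a different notion, in which the tolerance concerns the measurement of outputs in a metric space.

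Finally, we stress that our results concern the existence of algorithms. We give no complexity bound, and we do not claim that the algorithms are practical.

\section{Preliminaries and Definitions}\label{sec:pre}
We write $\eps$ for the empty word, $\Sigma^+$ for the set of nonempty words over $\Sigma$, and $\|\cdot\|$ for the maximum norm. A \emph{linear set} has the form $x_0+\mathbb{N}x_1+\dots+\mathbb{N}x_k$, where the vectors $x_1,\dots,x_k$ are its \emph{periods}. A \emph{semilinear set} is a finite union of linear sets. These are effectively the sets definable in Presburger arithmetic~\cite{GS}.

An LPN is a tuple $G=(N,M_0,\Sigma,\ell)$, where $N=(P,T,Pre,Post)$ is a Petri net, $M_0$ is the initial marking, and $\ell\colon T\to\Sigma\cup\{\eps\}$ is the labeling. Transitions labeled by $\eps$ are \emph{unobservable}. Let $W\ge1$ bound the arc weights. The finite and the infinite words that label firing sequences from $M_0$ form $L(G)$ and $L^\omega(G)$. The set $R(G,s)$ consists of the markings reached by the firing sequences labeled by $s$. For a set $U$ of markings, let
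\[
  L(G,U)=\{s \mid R(G,s)\cap U\neq\emptyset\}.
\]
If $U$ is semilinear, we call $L(G,U)$ a \emph{Petri net language}. Examples are $L(G)$, all regular languages, and all languages defined by linear inequalities on the numbers of letters. We allow deadlocks and infinite unobservable sequences.

Together with $G$, we fix a set $C\subseteq P$ of \emph{control places} and a number $b$ that bounds them in all reachable markings. The places of $B=P\setminus C$ are \emph{buffers}. Any such choice is allowed. The natural one is the set of all bounded places, which can be computed together with $b$~\cite{KM}.

The \emph{control graph} has the states $Q=\{0,\dots,b\}^C$. It has an edge from $q$ to $q'$ for every transition that is enabled in $q$ and leads to $q'$ when the buffers are ignored. A \emph{path} is a path of this graph. Unless it is a factor of another path, it starts in $M_0|_C$. For a path $\sigma$, let $\Delta(\sigma)\in\mathbb{Z}^B$ be its effect on the buffers, and let $M_\sigma\in\mathbb{Z}^P$ be $M_0$ plus its effect on all places. The \emph{deficit} $\dfc(\sigma)$ is the least $k\in\mathbb{N}$ such that $\sigma$ can be fired from $M_0$ after adding $k$ tokens to every buffer. Thus, the firing sequences of $G$ are the paths of deficit zero.

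\begin{defn}
Let $U$ be a semilinear set of markings. Let $\dist(M,U)$ be the minimum of $\|M-M'\|$ over all $M'\in U$ that agree with $M$ on $C$. The \emph{cost} of a path $\sigma$ and the \emph{error} of a word $s$ are
\begin{align*}
  \cost_U(\sigma)&=\max\{\dfc(\sigma),\,\dist(M_\sigma,U)\},\\
  \mu_U(s)&=\min\{\cost_U(\sigma)\mid \ell(\sigma)=s\},
\end{align*}
where $\min\emptyset=\infty$.
\end{defn}

In words, $\mu_U(s)$ is the number of tokens by which we must be wrong to explain $s$ by a run that ends in $U$. It is zero if and only if $s\in L(G,U)$. The function $\mu_U$ is computable: whether $\mu_U(s)$ is finite depends only on the control graph, and whether $\mu_U(s)\le k$ is an instance of Petri net reachability~\cite{Mayr}. If $C=P$, then every error is $0$ or $\infty$, and no tolerance is involved.

An \emph{automaton with nested zero tests} is a finite automaton with counters $x_1,\dots,x_k$ over $\mathbb{N}$. A move reads a letter or nothing. It either adds a fixed integer vector to the counters, or tests that $x_1=\dots=x_j=0$ for a fixed $j$. An accepting computation leads from the initial state to a final state, and starts and ends with all counters zero. We call the accepted languages \emph{nested}. Their emptiness is decidable~\cite{Reinhardt,GCL}.

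\begin{lem}\label{lem:closure}
Every Petri net language is effectively nested. Nested languages are effectively closed under renaming of letters, under substitution into regular languages, and under intersection with Petri net languages.
\end{lem}
\begin{proof}
A Petri net language needs no zero tests. The automaton simulates the net, and then subtracts a vector of $U$ from its counters. Renaming is immediate. For substitution, run the automata one after another on shared counters, and test all counters for zero between two runs. For intersection, take the product and give the highest indices to the counters of the Petri net, which are never tested.
\end{proof}

\section{Uniform Covers}\label{sec:cover}
We first consider finite automata with vector weights. We show that all words fall into finitely many nested languages, within each of which the automaton behaves almost identically.

A \emph{weighted automaton} has a finite set $V$ of states and finitely many edges, each carrying a letter of $\Sigma$ and a weight in $\mathbb{Z}^d$. Let $H\ge1$ bound the norms of the weights. The weight of a run is the sum of the weights of its edges. If the run reads $u\in\Sigma^+$, its \emph{normalized weight} is its weight divided by $|u|$. The \emph{support} $[u]$ is the set of pairs $(p,q)$ such that some run on $u$ leads from $p$ to $q$. The map $u\mapsto[u]$ is a morphism into the finite semigroup of relations on $V$.

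\begin{defn}
A language $K\subseteq\Sigma^+$ is \emph{$\gamma$-uniform} if, for all $u,v\in K$ and every run on $u$, there is a run on $v$ with the same first and last states whose normalized weight differs by at most $\gamma$. A \emph{$\gamma$-cover} of $X\subseteq\Sigma^+$ is a finite family of $\gamma$-uniform nested languages whose union contains $X$. The set $X$ is \emph{tame} if we have a procedure that computes a $\gamma$-cover of $X$ for every rational $\gamma>0$.
\end{defn}

Finite sets are tame, and so are subsets and finite unions of tame sets. The next two lemmas treat products and iteration.

\begin{lem}\label{lem:prod}
If $X$ and $Y$ are tame, then $XY$ is tame.
\end{lem}
\begin{proof}
Fix an integer $m\ge1$. Let $K$ and $K'$ be members of $(1/m)$-covers of $X$ and $Y$. For $1\le i\le m$, let
\[
  K_i=\{xy \mid x\in K,\ y\in K',\ i-1\le m|x|/|xy|\le i\}.
\]
These languages cover $XY$. They are nested by Lemma~\ref{lem:closure}: tag the letters of $K$ and $K'$ differently, concatenate, impose the inequalities on the numbers of tags, and remove the tags.

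The normalized weight of a run on $xy$ is $\alpha z+(1-\alpha)z'$, where $\alpha=|x|/|xy|$ and $z,z'$ are the normalized weights of its two parts. On any other word of $K_i$, there is a run through the same three states for which each of $\alpha$, $z$, and $z'$ changes by at most $1/m$. Hence $K_i$ is $(1+2H)/m$-uniform, and it suffices to take $m$ large.
\end{proof}

For iteration, we use the Shapley--Folkman lemma~\cite{Starr}. It states that, for $S_1,\dots,S_k\subseteq\mathbb{R}^d$, every point of $\conv\,S_1+\dots+\conv\,S_k$ is a sum of points $g_i\in\conv\,S_i$ such that $g_i\in S_i$ for all but at most $d$ indices.

\begin{lem}\label{lem:iter}
If $X$ is tame and all its words have the same support $e$, where $ee=e$, then $X^+$ is tame.
\end{lem}
\begin{proof}
Fix an integer $m\ge2$. By Lemma~\ref{lem:prod}, we can compute a $(1/m)$-cover $Z_1,\dots,Z_r$ of $X\cup X^2\cup\dots\cup X^{m+1}$. Intersecting with a regular language, we may assume that all words of all $Z_c$ have support $e$.

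A \emph{layout} of a word $u$ consists of the following data.
\begin{itemize}
\item A factorization $u=x_0y_1x_1\cdots y_kx_k$, $k\ge0$, into \emph{windows} $x_i$ and \emph{separators} $y_i$. The separators have support $e$ and total length at most $|u|/m$.
\item A \emph{color} $c$ for every window, such that the window belongs to $Z_c$.
\item A partition of the windows into $J\le4m$ \emph{groups} of consecutive windows. Each group is declared \emph{single} or \emph{small}. A single group has one window, and the windows of a small group have total length at most $2|u|/m$. The first and the last groups are single.
\end{itemize}

Every $u\in X^+$ has a layout. Indeed, write $u=u_1\cdots u_n$ with $u_i\in X$. Split the indices $2,\dots,n-1$ into their $m$ residue classes modulo $m$, and take as separators the factors in a class of least total length. Each remaining window is a product of at least one and at most $m+1$ factors, and so it can be colored. Make a single group of the first window, of the last window, and of every window longer than $|u|/m$. There are at most $m+1$ of these, and they leave at most $m$ intervals of other windows. In each interval, close a small group whenever its windows reach total length $|u|/m$, and at the end of the interval. This gives at most $2m$ small groups.

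Let $\alpha_{jc}$ be the total length of the windows of color $c$ in group $j$, divided by $|u|$. The \emph{profile} of the layout consists of $J$, the declarations of the groups, and the integers $\lceil4m^2r\alpha_{jc}\rceil$. There are finitely many profiles. For each of them, let $K$ be the set of all words having a layout with this profile. These sets cover $X^+$.

Each $K$ is nested. Tag the letters of every window by its group and color, and the letters of the separators by another symbol. The order of windows and separators is a regular condition, each of them ranges over a nested language, and all other conditions are linear inequalities on the numbers of tags. Hence Lemma~\ref{lem:closure} applies.

It remains to prove uniformity. Let $u,v\in K$, with numbers $\alpha_{jc}$ and $\beta_{jc}$, respectively. Then $\alpha_{jc}=0$ if and only if $\beta_{jc}=0$, and
\begin{equation}\label{eq:profile}
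  \sum_{j,c}|\alpha_{jc}-\beta_{jc}|\le 1/m.
\end{equation}
Write $p\to q$ if $(p,q)\in e$. This relation is transitive, and it is the support of every nonempty product of windows and separators.

Fix a run on $u$. Let $a_j$ and $b_j$ be its states before the first and after the last window of group $j$, so that $a_j\to b_j\to a_{j+1}$. If $\alpha_{jc}>0$, let $z_{jc}$ be its total weight on the windows of color $c$ in group $j$, divided by their total length. We construct a run on $v$, distinguishing three kinds of groups.

(i) Group $j$ is single. Its windows in $u$ and $v$ have the same color $c$. On the window $x$ of $v$, choose a run from $a_j$ to $b_j$ whose weight $f(x)$ satisfies
\begin{equation}\label{eq:f}
  \|f(x)/|x|-z_{jc}\|\le1/m.
\end{equation}

(ii) Group $j$ is small and $b_j\not\to a_j$. Choose any run from $a_j$ to $b_j$ on the factor of $v$ spanned by the group. There are at most $|V|$ such groups, because $a_j=a_{j'}$ with $j<j'$ would imply $b_j\to a_j$.

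(iii) Group $j$ is small and $b_j\to a_j$. Let $D_j=\{p\mid a_j\to p\to a_j\}$. Any two states of $D_j$ are related by $\to$, and the run on $u$ is in $D_j$ at both ends of every window of the group. For a window $x$ of $v$ in this group, let $S(x)$ be the set of weights of the runs on $x$ that start and end in $D_j$. Let $c$ be the color of $x$. The vector $z_{jc}$ is a convex combination of normalized weights of runs on words of $Z_c$ that start and end in $D_j$. By the uniformity of $Z_c$, some point $f(x)\in\conv\,S(x)$ satisfies~\eqref{eq:f}.

Apply the Shapley--Folkman lemma once, to the sum of $f(x)$ over all windows of all groups of kind (iii). Replace each of the at most $d$ exceptional summands by an arbitrary element of its set $S(x)$. These windows have length at most $2|v|/m$, and so the sum changes by at most $4dH|v|/m$. Now every summand is the weight of a run on its window that starts and ends in the corresponding $D_j$. We choose these runs.

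The chosen runs can be joined across the separators. Inside a group of kind (iii), both states lie in $D_j$. Between groups $j$ and $j+1$, the state on the left is $b_j$ or lies in $D_j$, and the state on the right is $a_{j+1}$ or lies in $D_{j+1}$. In all cases, transitivity shows that the two states are related by $\to$. Since the first and the last groups are single, the resulting run on $v$ has the required first and last states.

Compare the two normalized weights. The separators contribute a difference of at most $2H/m$, and the windows of kind (ii) at most $4|V|H/m$. By~\eqref{eq:profile} and~\eqref{eq:f}, the windows of kinds (i) and (iii) contribute at most $(H+1)/m+4dH/m$. Hence $K$ is $4H(1+|V|+d)/m$-uniform, and it suffices to take $m$ large.
\end{proof}

\begin{thm}\label{thm:cover}
Given a weighted automaton and a rational $\gamma>0$, one can compute a $\gamma$-cover of $\Sigma^+$.
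\end{thm}
\begin{proof}
Let $X_0=\Sigma$ and
\[
  X_{h+1}=X_h\cup X_hX_h\cup\bigcup_{e=ee}\{u\in X_h\mid [u]=e\}^+.
\]
Simon's factorization forest theorem~\cite{Simon} states that $X_h=\Sigma^+$ when $h$ is nine times the size of the semigroup. Every $X_h$ is tame by Lemmas~\ref{lem:prod} and~\ref{lem:iter}. Their proofs give a recursive procedure that takes the automaton, $h$, and $\gamma$ as its input.
\end{proof}

\section{Test Sets}\label{sec:test}
We now return to an LPN $G$. Our aim is to replace an infinite set of observations by finitely many of its members.

\begin{defn}
Let $L\subseteq\Sigma^*$, let $\mathcal{U}$ be a finite family of semilinear sets of markings of $G$, and let $\delta>0$. A finite set $F\subseteq L\setminus\{\eps\}$ is a \emph{$\delta$-test set} for $L$ and $\mathcal{U}$ if, for every nonempty $s\in L$, there is $u\in F$ such that
\[
  \frac{\mu_U(s)}{|s|}\le\frac{\mu_U(u)}{|u|}+\delta
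  \qquad\text{for all } U\in\mathcal{U}.
\]
\end{defn}

To construct test sets, we need two tools. The first is a version of the cost that scales linearly. For $q\in Q$, write the set $\{M|_B\mid M\in U,\ M|_C=q\}$ as a finite union of linear sets. Let $K_q$ be the union of the real cones generated by the periods of these linear sets. For a path $\sigma$ ending in $q$, let $\kappa_U(\sigma)$ be the maximum of
\begin{itemize}
\item the distance from $\Delta(\sigma)$ to $K_q$, and
\item the numbers $-\Delta(\sigma')(p)$, for all prefixes $\sigma'$ of $\sigma$ and all buffers $p$.
\end{itemize}
Every point of a linear set is within a fixed distance of its cone, and conversely. The deficit differs from the largest drop of a buffer by at most $W+\|M_0\|$. Hence we can compute a constant $c_0$ such that $\cost_U(\sigma)$ and $\kappa_U(\sigma)$ are both infinite or satisfy
\begin{equation}\label{eq:kappa}
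  |\cost_U(\sigma)-\kappa_U(\sigma)|\le c_0.
\end{equation}

The second tool is the removal of cycles, as used by Rackoff~\cite{Rackoff}. A \emph{silent cycle} is a simple cycle of unobservable edges in the control graph. A \emph{skeleton} of a path is obtained by repeatedly deleting a factor that is a silent cycle, as long as this is possible without changing the set of visited states. Any silent cycle within this set can be inserted into the skeleton any number of times.

In a skeleton, any $|Q|$ consecutive edges include an observable edge or an edge that enters a state for the first time. Otherwise, they would contain a deletable cycle. Therefore, a skeleton with $k$ observable edges has fewer than $|Q|(k+|Q|)$ edges, and fewer than $|Q|^2$ consecutive unobservable edges.

For $c\in\mathbb{N}$, let $\mu_U^c(s)$ be the least cost of a path that is labeled by $s$ and has at most $c|s|$ edges. This number is computable by enumeration. The following lemma shows that long unobservable sequences are of little use once a tolerance is granted.

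\begin{lem}\label{lem:short}
For every semilinear $U$ and every $\delta>0$, there is $c$ such that $\mu^c_U(s)\le\mu_U(s)+\delta|s|$ for all $s\in\Sigma^+$.
\end{lem}
\begin{proof}
Suppose that, for every $i$, there is a word $s_i$ of length $n_i\ge1$ with $\mu_U^i(s_i)>\mu_U(s_i)+\delta n_i$. Then $\mu_U(s_i)$ is finite, and it is the cost of a path $\sigma_i$ labeled by $s_i$. No word occurs infinitely often among the $s_i$, and so $n_i\to\infty$. A skeleton of $\sigma_i$ has cost $O(n_i)$. Since $\sigma_i$ is optimal, $k_i=\kappa_U(\sigma_i)$ is $O(n_i)$ as well. Below we pass to subsequences, keeping the original indices, and all asymptotic notation refers to $i\to\infty$.

Call a path \emph{$r$-rich} if it is a concatenation of $r$ paths, its \emph{rounds}, each of which visits all states that the whole path visits. We claim that every sequence of paths has a subsequence whose members split into a fixed number of factors with the following property. For every $j$, the $j$th factors are all single edges, or they are $r$-rich with $r$ tending to infinity.

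To prove the claim, we may assume that all paths visit the same set $S$, and use induction on $|S|$. If $|S|=1$, each path is $r$-rich for all $r$, because rounds may be empty. Otherwise, cut each path from the left into shortest factors visiting all of $S$, and a remainder that does not visit all of $S$. If the number of factors is unbounded, join the remainder to the last factor, and take a subsequence on which the number tends to infinity. If it is bounded, take a subsequence on which it is constant. Each factor without its last edge visits a proper subset of $S$, and so does the remainder. The induction hypothesis, applied to each position in turn, proves the claim.

Fix an integer $D>2W|Q|/\delta$. Cut $\sigma_i$ into $D$ parts with at most $\lceil n_i/D\rceil$ observable edges each, and apply the claim to each of the $D$ sequences of parts. On a subsequence, we obtain $\sigma_i=\sigma_{i1}\cdots\sigma_{iJ}$ with a fixed $J$. For every $j$, the factors $\sigma_{ij}$ visit a fixed set $S_j$, and they are single edges or they are $r_i$-rich, where $r_i\to\infty$. By merging rounds, we may assume that $r_i=o(n_i)$. We may also assume that all $\sigma_i$ end in the same state $q$, and that the same cone of $K_q$ is nearest to all $\Delta(\sigma_i)$. Let the columns of a matrix $\Pi$ generate this cone.

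Replace every round of every rich factor by its skeleton. The $j$th factor then has at most $|Q|n_i/D+o(n_i)$ edges. Let $z_{ij}$ be its effect. Introduce a variable $y_{j\theta}\ge0$ for every rich factor $j$ and every silent cycle $\theta$ within $S_j$, and a vector of variables $y'\ge0$. Put $x_0=0$ and
\[
  x_j=x_{j-1}+z_{ij}+\sum_\theta y_{j\theta}\Delta(\theta).
\]
Consider the linear inequalities
\[
  x_j(p)\ge-k_i\ \ (1\le j\le J,\ p\in B),\qquad \|x_J-\Pi y'\|\le k_i.
\]
They have a solution, given by the numbers of deleted cycles and a nearest point of the cone. Their matrix does not depend on $i$, and their constant terms are $O(n_i)$. As the variables are nonnegative, the polyhedron of solutions has a vertex. By Cramer's rule, the vertex has norm $O(n_i)$. Fix this solution.

Insert $\lfloor y_{j\theta}/r_i\rfloor$ copies of $\theta$ into every round of the $j$th factor. The resulting path $\sigma_i'$ has the label $s_i$, ends in $q$, and has length $O(n_i)$. The effect of its first $j$ factors is $x_j+O(r_i)$. The cycles inserted into one round have total length $O(n_i/r_i)=o(n_i)$. Consequently, the effect of a prefix that ends in round $h+1$ of factor $j$ differs from
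\[
  (1-h/r_i)\,x_{j-1}+(h/r_i)\,x_j
\]
by at most $2W|Q|n_i/D+o(n_i)$. All coordinates of this convex combination are at least $-k_i$. Thus
\[
  \kappa_U(\sigma_i')\le k_i+2W|Q|n_i/D+o(n_i).
\]
By~\eqref{eq:kappa} and the choice of $D$, for large $i$ the path $\sigma_i'$ has cost at most $\mu_U(s_i)+\delta n_i$ and length at most $in_i$. This contradicts the choice of $s_i$.
\end{proof}

We next transfer short paths from one observation to another.

\begin{lem}\label{lem:transfer}
Given $\mathcal{U}$, $c\ge1$, and a rational $\delta>0$, one can compute finitely many nested languages with union $\Sigma^+$ such that any two words $u,v$ of the same language satisfy
\[
  \frac{\mu_U(v)}{|v|}\le\frac{\mu^c_U(u)}{|u|}+\delta
  \qquad\text{for all } U\in\mathcal{U}.
\]
\end{lem}
\begin{proof}
Fix an integer $J\ge2Wc/\delta$. Consider an automaton that follows a path of $G$ and cuts it nondeterministically into $J$ possibly empty \emph{pieces}, each with fewer than $|Q|^2$ consecutive unobservable edges. Its state records the control state, the index of the current piece, the current number of consecutive unobservable edges in this piece, and the set of states visited by each piece so far. Its weight, of dimension $J(|B|+1)$, records the effect and the length of each piece. The moves that read no letter form no cycle. Merging them with the adjacent moves that read a letter, we obtain a weighted automaton with the same behavior on nonempty words.

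Compute a $\gamma$-cover of $\Sigma^+$ for this automaton by Theorem~\ref{thm:cover}. Remove the words shorter than $n_0$ from its members, and add each such nonempty word as a singleton. The parameters $\gamma$ and $n_0$ are chosen below. For singletons the statement is trivial.

Let $u$ and $v$ belong to another member, and let $\sigma$ be a path of finite cost with the label $u$ and at most $c|u|$ edges. Cut it into pieces $\sigma_1,\dots,\sigma_J$ of length at most $c|u|/J+1$. Replace each piece by its skeleton, and let $y_{j\theta}$ be the number of times the cycle $\theta$ was deleted from $\sigma_j$. The skeletons form a run of the automaton on $u$.

By uniformity, there is a path labeled by $v$ that ends in the same control state, and whose $J$ pieces visit the same sets of states as the skeletons. Their normalized effects and lengths differ from those of the skeletons by at most $\gamma$. Insert $\lfloor y_{j\theta}|v|/|u|\rfloor$ copies of each $\theta$ into the $j$th piece, and call the result $\sigma'=\sigma_1'\cdots\sigma_J'$. If $\nu$ is the number of silent cycles, then
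\begin{align*}
  \left\|\frac{\Delta(\sigma_j')}{|v|}-\frac{\Delta(\sigma_j)}{|u|}\right\|
    &\le \eta:=\gamma+\frac{\nu|Q|W}{n_0},\\
  \frac{|\sigma_j'|}{|v|}&\le \zeta:=\frac{c}{J}+\frac{1}{n_0}+\gamma.
\end{align*}

Every prefix of $\sigma'$ consists of some complete pieces and a part of one more. Hence its normalized effect is within $J\eta+W\zeta$ of that of a prefix of $\sigma$. The normalized effects of $\sigma'$ and $\sigma$ differ by at most $J\eta$, and each $K_q$ is invariant under positive scaling. Together with~\eqref{eq:kappa}, this gives
\[
  \frac{\cost_U(\sigma')}{|v|}\le\frac{\cost_U(\sigma)}{|u|}+J\eta+W\zeta+\frac{2c_0}{n_0},
\]
where $c_0$ is valid for all $U\in\mathcal{U}$. Since $Wc/J\le\delta/2$, we can choose $\gamma$ and $n_0$ so that the last three terms sum to at most $\delta$.
\end{proof}

We are ready to prove the main result.

\begin{thm}\label{thm:test}
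Given an LPN $G$, a finite family $\mathcal{U}$ of semilinear sets of its markings, a Petri net language $L$, and a rational $\delta>0$, one can compute a $\delta$-test set for $L$ and $\mathcal{U}$.
\end{thm}
\begin{proof}
For $c=1,2,\dots$, compute the languages of Lemma~\ref{lem:transfer} for $c$ and $\delta/2$. For each of these languages $K$, the intersection $K\cap L$ is nested by Lemma~\ref{lem:closure}, and so we can decide whether it is empty. If it is not, find a word $u_K$ in it by enumerating accepting computations. Stop if
\[
  \mu_U^c(u_K)\le\mu_U(u_K)+\delta|u_K|/2
\]
for all the words $u_K$ and all $U\in\mathcal{U}$. By Lemma~\ref{lem:short}, this happens when $c$ is large enough.

The words $u_K$ then form a $\delta$-test set. Indeed, every nonempty $s\in L$ belongs to some $K$, and
\[
  \frac{\mu_U(s)}{|s|}\le\frac{\mu_U^c(u_K)}{|u_K|}+\frac{\delta}{2}\le\frac{\mu_U(u_K)}{|u_K|}+\delta. \qedhere
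\]
\end{proof}

\section{Opacity}\label{sec:opacity}
Let the secret be a semilinear set $S$ of markings, and let $\bar S$ be its complement. An observation \emph{reveals} the secret if it belongs to $L(G,S)$ but not to $L(G,\bar S)$. The net is \emph{current-state opaque} if no observation reveals the secret. We measure the failure of opacity as follows.

\begin{defn}
The \emph{exposure} of $S$ in $G$ is
\[
  \rho(G,S)=\sup\{\mu_{\bar S}(s)/|s| \mid s\in L(G,S),\ s\neq\eps\},
\]
where $\sup\emptyset=0$.
\end{defn}

Whether the empty observation reveals the secret is decidable. If it does not, then $G$ is opaque if and only if $\rho(G,S)=0$. In general, no observation $s$ gives certainty to an intruder who may be wrong by $\rho(G,S)|s|$ tokens in each buffer.

\begin{thm}\label{thm:opacity}
Given an LPN $G$, a semilinear set $S$, and a rational $\delta>0$, one can compute $r\in\mathbb{Q}\cup\{\infty\}$ such that $r\le\rho(G,S)\le r+\delta$. Moreover, one can either find an observation that reveals the secret, or certify that $\mu_{\bar S}(s)\le\delta|s|$ for all $s\in L(G,S)$.
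\end{thm}
\begin{proof}
Compute a $\delta$-test set $F$ for $L(G,S)$ and $\{\bar S\}$. Let $r$ be the maximum of $\mu_{\bar S}(u)/|u|$ over $u\in F$, or zero if $F$ is empty. The bounds on $\rho(G,S)$ follow from the definition of a test set. If $r>0$, then a word of $F$ reveals the secret. If $r=0$, then $\mu_{\bar S}(s)\le\delta|s|$ for all nonempty $s\in L(G,S)$. The empty observation is checked directly.
\end{proof}

The certificate is exact on observations shorter than $1/\delta$, and it never permits an error in a control place. It is informative for secrets given by the control places or by linear inequalities on the buffers. It says little about a secret that fixes the exact content of a buffer, since an error of one token already hides such a secret.

\subsection{Application to Language Inclusion}
For inclusion, we can state a result that mentions only actual firing sequences. Let $\ed(s,K)$ be the least number of insertions, deletions, and substitutions of letters that turn $s$ into a word of $K$. We use the following consequence of the Karp--Miller construction, proved in~\ref{app}.

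\begin{lem}\label{lem:repair}
Given an LPN in which all places are regarded as buffers, one can compute a constant $c$ and a finite rooted graph $\Gamma$, with edges labeled by transitions, such that the following hold.
\begin{enumerate}
\item Every firing sequence labels a walk from the root.
\item If $\sigma$ labels a walk from the root, then inserting at most $c\cdot\dfc(\sigma)$ transitions turns $\sigma$ into a firing sequence.
\end{enumerate}
\end{lem}

\begin{thm}\label{thm:edit}
Given LPNs $G_1$ and $G_2$ over $\Sigma$, the number
\[
  \sup\{\ed(s,L(G_2))/|s| \mid s\in L(G_1),\ s\ne\eps\}
\]
can be computed to any precision. Moreover, given a rational $\delta>0$, one can either find a word of $L(G_1)\setminus L(G_2)$, or certify that $\ed(s,L(G_2))\le\delta|s|$ for all $s\in L(G_1)$.
\end{thm}
\begin{proof}
Take $\Gamma$ and $c$ for $G_2$, and a positive integer $\Lambda\ge2c/\delta$. We construct an LPN $G$. Its control places are the nodes of $\Gamma$, with one token in the root. Its buffers are the places of $G_2$, with their initial tokens multiplied by $\Lambda$, and a new empty place $z$.

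For every edge of $\Gamma$, labeled by $t$, and every $a\in\Sigma\cup\{\eps\}$, there is a transition labeled by $a$. It moves the control token along the edge and acts as $t$ with all arc weights multiplied by $\Lambda$. It also takes a token from $z$ if $a\neq\ell(t)$. In addition, every $a\in\Sigma$ labels a transition that only takes a token from $z$. Let $U$ be the set of all markings of $G$, so that the cost of a path is its deficit.

A firing sequence of $G_2$ whose label is $k$ edits away from $s$ gives a path of $G$ with the label $s$ and deficit $k$. Conversely, a path of $G$ with the label $s$ and deficit $k$ gives a walk in $\Gamma$ whose observation is at most $k$ edits away from $s$, and whose deficit in $G_2$ is at most $k/\Lambda$. By Lemma~\ref{lem:repair},
\[
  \mu_U(s)\le\ed(s,L(G_2))\le(1+c/\Lambda)\,\mu_U(s).
\]
Since $\eps\in L(G_2)$, we have $\mu_U(s)\le|s|$. Hence the edit distance exceeds $\mu_U(s)$ by at most $\delta|s|/2$.

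Let $r$ be the maximum of $\mu_U(u)/|u|$ over a $(\delta/2)$-test set for $L(G_1)$ and $\{U\}$, or zero if this set is empty. The supremum in the statement lies between $r$ and $r+\delta$. If $r>0$, then the test set contains a word outside $L(G_2)$.
\end{proof}

\section{Weak Detectability}\label{sec:weak}
An observer that tolerates $k$ missing tokens in every buffer uses the estimate
\[
  R_k(G,s)=\{M_\sigma\mid \ell(\sigma)=s,\ \dfc(\sigma)\le k\}.
\]
Notice that $R_0(G,s)=R(G,s)$. We ask whether such an observer can determine the marking of the control places.

\begin{defn}
Let $n\ge1$ and $k\ge0$. An LPN $G$ is \emph{$(n,k)$-weakly detectable} if there is $s\in L^\omega(G)$ such that, for every prefix $s'$ of $s$ with $|s'|\ge n$, all vectors of $R_k(G,s')$ agree on $C$. It is \emph{weakly detectable on $C$} if it is $(n,0)$-weakly detectable for some $n$.
\end{defn}

For $C=P$, this is the usual weak detectability. In general, it is the weak approximate detectability of Zhang and Giua~\cite{ZG} for the partition of the markings by their control part. It is undecidable, as Theorem~\ref{thm:lower} below confirms. A tolerance proportional to the detection delay removes the obstacle.

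\begin{thm}\label{thm:weak}
There is an algorithm that, given an LPN $G$ and a rational $\delta>0$, always terminates and answers
\begin{itemize}
\item yes, if $G$ is $(n,k)$-weakly detectable for some $n$ and some $k\ge\delta n+W$;
\item no, if $G$ is not weakly detectable on $C$.
\end{itemize}
\end{thm}
\begin{proof}
Call an edge from $q$ to $q'$ \emph{sure} if all edges leaving $q$ with the same label end in $q'$, and all unobservable edges leaving $q$ end in $q$. Let $Y$ be the set of markings, with control part in $Q$, that enable an infinite sequence of sure edges with infinitely many observable ones.

Valk and Jantzen~\cite{VJ} showed that the markings enabling an infinite firing sequence in which a given transition occurs infinitely often form an upward-closed set with computable minimal elements. We apply this to the net that has the buffers of $G$, one place for every control state, and one transition for every sure edge. It follows that $Y$ is effectively semilinear, and so $L=L(G,Y)$ is a Petri net language.

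For $q\in Q$, let $U_q$ be the set of markings with control part $q$. Then $\mu_{U_q}(s)$ is the least deficit of a path that is labeled by $s$ and ends in $q$. The algorithm computes a $\delta$-test set $F$ for $L$ and $\{U_q\mid q\in Q\}$. It answers yes if and only if, for some $u\in F$, exactly one $q$ satisfies $\mu_{U_q}(u)=0$.

Suppose that it answers yes, because of $u$ and $q$. Then all markings of $R(G,u)$ have control part $q$. Since $u\in L$, one of them enables an infinite sequence of sure edges with a label $s''\in\Sigma^\omega$. By the definition of sure edges, all paths from $q$ labeled by a given prefix of $s''$ end in the same state. Hence $us''$ shows that $G$ is $(|u|,0)$-weakly detectable.

Conversely, suppose that $s$ shows that $G$ is $(n,k)$-weakly detectable, where $k\ge\delta n+W$. Take an infinite firing sequence labeled by $s$, and any prefix $\sigma$ of it with at least $n$ observable transitions. Extending $\sigma$ by any edge of the control graph gives a path of deficit at most $W\le k$. Therefore, an unobservable edge cannot change the control state after $\sigma$, and all edges carrying the next letter of $s$ lead to the same state. Thus, every edge of the sequence after its $n$th observable transition is sure, and the prefix $s'$ of $s$ of length $n$ belongs to $L$.

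Let $u\in F$ represent $s'$. If $\mu_{U_q}(u)=0$, then $\mu_{U_q}(s')\le\delta n\le k$, and so $R_k(G,s')$ contains a vector with control part $q$. There is at most one such $q$. There is at least one, because $u\in L(G)$. Hence the algorithm answers yes.
\end{proof}

\section{Sublinear Tolerance}\label{sec:lower}
We finally show that the tolerance must be linear. The construction combines the encoding of weighted automata by one-counter nets of Hofman et al.~\cite{HMT} with the duplicated branch of Masopust and Yin~\cite{MY}. Repeating a counterexample makes the violation grow linearly.

\begin{thm}\label{thm:lower}
Given an LPN $G$ with one buffer and a secret $S$ determined by the control places, no algorithm can distinguish between the following two cases.
\begin{enumerate}
\item $G$ is current-state opaque and is not weakly detectable on $C$.
\item There is $c\ge1$ such that, for every $j\ge1$, some $s_j\in L(G,S)$ of length $cj+1$ satisfies $\mu_{\bar S}(s_j)\ge j$, and $G$ is $(cj+1,j-1)$-weakly detectable.
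\end{enumerate}
\end{thm}
\begin{proof}
Given a finite automaton $A$ over $\Sigma$ with integer weights, it is undecidable whether every nonempty word has an accepting run of nonnegative weight~\cite{Krob,ABK}. Let $H\ge1$ bound the absolute values of the weights, and let $\#$, $d$, and $e$ be new letters. The control places of $G$ hold one token, and the buffer is initially empty. An unobservable transition selects one of five disjoint branches.

The first branch is deterministic. It reads the prefixes of words in $(\Sigma^+\#)^*d^*e^\omega$, adds $H$ tokens to the buffer for every letter of $\Sigma$, and removes one token for every $d$. The secret consists of the markings in which this branch has read $e$.

The second and third branches are identical. They read words of the same form, and follow an accepting run of $A$ on every block from $\Sigma^+$. For an edge of $A$ with weight $z$, they add $H+z$ tokens. They also remove one token for every $d$.

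The last two branches each have one state, with a self-loop for every letter except $e$.

Suppose that every nonempty word has an accepting run of nonnegative weight. Then every observation containing $e$ is generated by both the second and the third branches. Every other observation is generated by the last two branches. Hence Case~1 holds.

Suppose that a nonempty word $w$ has no such run, and let
\[
  s_j=(w\#)^j\,d^{jH|w|}\,e.
\]
This word has length $cj+1$ for $c=(H+1)|w|+1$, and it is generated by the first branch. A path with this label in the second or third branch has effect at most $-j$, and hence deficit at least $j$. The last two branches cannot read it. Therefore, $\mu_{\bar S}(s_j)\ge j$, and $R_{j-1}(G,s_je^i)$ is a singleton for every $i\ge0$. Hence Case~2 holds.
\end{proof}

Let $f(n)=o(n)$. In Case~2, we have $j-1\ge f(cj+1)+W$ for large $j$. An algorithm as in the second part of Theorem~\ref{thm:opacity}, or as in Theorem~\ref{thm:weak}, with $f(n)$ in place of $\delta n$, would thus distinguish the two cases. Hence no such algorithm exists.

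The same holds for Theorem~\ref{thm:edit}. Take the first branch as $G_1$ and the second as $G_2$. In Case~1, $L(G_1)\subseteq L(G_2)$. In Case~2, $k$ edits of $s_j$ affect at most $2k$ of its blocks and change the token balance by $O(k)$. Therefore, $\ed(s_j,L(G_2))$ grows linearly with $j$.

\section{Conclusions}
We showed that opacity, weak detectability of the bounded places, and language inclusion can be decided for arbitrary LPNs up to any linear tolerance, and up to no sublinear one. In each case, the answer is obtained by examining a computable finite set of actual observations.

The complexity of these problems is open. Another question is whether Theorem~\ref{thm:opacity} holds when the tolerance is released gradually, so that only $\delta i$ additional tokens are available during the first $i$ events. It would also be interesting to know whether supervisors that enforce opacity can be synthesized with a similar guarantee.

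\appendix
\section{Repairing a Deficit}\label{app}
We prove Lemma~\ref{lem:repair} with a variant of the Karp--Miller tree~\cite{KM}. Nodes are labeled by vectors in $(\mathbb{N}\cup\{\omega\})^P$, and the root is labeled by $M_0$. Let a node have the label $m$, and let a transition $t$ be enabled in $m$ and lead to $m'$. Consider the ancestors of the node, including itself, whose labels have the same $\omega$-places as $m$.
\begin{itemize}
\item If one of them has the label $m'$, add an edge back to it.
\item Otherwise, if one of them has a label $m''\le m'$, add a child labeled by $m'$ with $\omega$ in every place where $m''<m'$. Call the new edge \emph{accelerating}. Its \emph{loop} is the sequence of transitions from that ancestor to the node, followed by $t$.
\item Otherwise, add a child labeled by $m'$.
\end{itemize}
In each case, the edge is labeled by $t$. The resulting graph $\Gamma$ is finite by the lemmas of Dickson and K\"onig. Every firing sequence labels a walk from the root, because the labels of the nodes agree with the actual markings outside their $\omega$-places.

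Along a walk, the set of $\omega$-places never shrinks. Hence a walk $\sigma$ from the root has $r\le|P|$ accelerating edges. Let $\tau_1,\dots,\tau_r$ be their loops, and let $k=\dfc(\sigma)$. Let $h\ge1$ bound the number of tokens that any loop of $\Gamma$ takes from one place. After the $i$th accelerating edge, insert $n_i=k(1+h)^{r-i}$ copies of $\tau_i$. Notice that
\[
  n_i=k+h\sum_{j>i}n_j.
\]

Consider a place $p$. As long as $p$ is not an $\omega$-place, the inserted loops are enabled in $p$ and have no effect on it. Thus, $p$ holds the number of tokens given by the label of the current node, and it blocks no transition. Suppose that $p$ becomes an $\omega$-place at the $i$th accelerating edge. The copies of $\tau_i$ are enabled in $p$ and add at least $n_i$ tokens to it. Of these, $k$ pay for the deficit of $\sigma$, and the others pay for everything that the later loops take from $p$.

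The new sequence is therefore a firing sequence. At most $ck$ transitions were inserted, where $c$ is $|P|(1+h)^{|P|}$ times the maximal length of a loop of $\Gamma$. \qed

\end{document}
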